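\documentclass{amsart}
\usepackage{amssymb,amsmath,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\Ann}{\mathrm{Ann}}
\newcommand{\id}{\mathrm{id}}
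\newcommand{\op}{\mathrm{op}}
\newcommand{\red}{\mathbin{\overline{\otimes}}}
\newcommand{\stk}{\otimes_{\mathrm{st}}}
\newcommand{\defend}{\hfill$\triangle$}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Vect}{Vec}

\begin{document}

\title{The Reduced Tensor Product as a Commutant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tham identified the stacking product on the Crane-Yetter category of the
annulus with a ``reduced'' tensor product on the Drinfeld center $\cZ(\cA)$,
and computed the resulting category for $\cA$ modular or symmetric.
We show that if $\cA$ lies in a modular category $\cM$ and has centralizer
$\cB$, then the annulus categories of $\cA$ and $\cB$ are each other's
commutants on $\cM$, and that this duality extends to every surface.
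From it we obtain the structure of the categories of the annulus and of all
closed surfaces, for any premodular $\cA$.
For modularizable $\cA$ with positive dimensions, these categories are twisted
by transgressions of the obstruction to a minimal modular extension.
This gives a counterexample to a factorization conjecture of B\"arenz and
Barrett.
\end{abstract}
\maketitle

\section{Introduction}

Crane-Yetter theory \cite{CKY} is the 4-dimensional TQFT attached to a
premodular category $\cA$. To an oriented surface $\Sigma$ it assigns a
category of boundary values, also called the skein category \cite{KT,Co}.
As $\cA$ will vary, we denote this category by $Z_\cA(\Sigma)$.
The annulus has a special position among surfaces. Its category
$\cT_\cA := Z_\cA(\Ann)$ has a tensor product $\stk$ given by stacking,
it acts at every puncture, and gluing along a circle amounts to a tensor
product over it.

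The main theorem of \cite{Th1} is a pivotal tensor equivalence
\begin{equation}\label{e:tham}
\cT_\cA \simeq (\cZ(\cA),\red),
\end{equation}
where the \emph{reduced tensor product} $(X,\gamma)\red(Y,\mu)$ is the image of
an explicit projector on $X\otimes Y$.
This is a formula for the product, and it does not say which multifusion
category results. That question is answered in \cite{Th1} at two extremes.
For $\cA$ modular one finds matrices of vector spaces, and for $\cA$ symmetric
one finds equivariant bundles over a finite group (see also \cite{Was}).

The equivalence \eqref{e:tham} makes $\cT_\cA$ act on one particular modular
category containing $\cA$, namely $\cZ(\cA)$.
Our main result, Theorem~\ref{t:main}, allows any modular category $\cM$
containing $\cA$, characterizes the action, and allows any surface.
Let $\cB$ be the centralizer of $\cA$ in $\cM$. Then
\begin{equation}\label{e:main}
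(\cZ(\cA),\red)\simeq \End_{(\cZ(\cB),\red)}(\cM),
\qquad\qquad
Z_\cA(\Sigma)\simeq
\Fun_{\cT_\cB^{\boxtimes n}}\big(Z_\cB(\Sigma),\cM^{\boxtimes n}\big),
\end{equation}
where
\begin{itemize}
\item the first equivalence is one of pivotal multifusion categories;
\item $\Sigma$ is a connected surface of any genus with $n\geq 0$ punctures;
\item both functors are given by superposing $\cA$-skeins and $\cB$-skeins
(Definition~\ref{d:Phi}).
\end{itemize}
For closed $\Sigma$, the second equivalence is a perfect pairing between
$Z_\cA(\Sigma)$ and $Z_\cB(\Sigma)$.

In the last two sections we use \eqref{e:main} to cover the range between the
two extremes. Write the M\"uger center of $\cA$ as $\Rep(G,z)$.
Let $S$ be a closed surface, and let $G_g$ and $G_\rho$ denote the centralizers
of $g\in G$ and of $\rho:\pi_1(S)\to G$. Sums are over conjugacy classes.
\begin{itemize}
\item For every premodular $\cA$ (Theorems~\ref{t:blocks} and~\ref{t:closed}),
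\[
(\cZ(\cA),\red)\simeq\bigoplus_{[g]}\cT_g,
\qquad\qquad
Z_\cA(S)\simeq\bigoplus_{[\rho]}\Rep^{\psi_\rho}(H_\rho).
\]
Here $\cT_g$ is indecomposable and its center is a minimal nondegenerate
extension of $\Rep(G_g,z)$, while $\psi_\rho$ is a 2-cocycle on a subgroup with
$H_\rho\langle z\rangle=G_\rho$.
\item If $\cA$ has a minimal modular extension $\cM$
(Corollary~\ref{c:minimal}), then $\cM=\bigoplus_{[g]}\cM_g$ with
$\cT_g\simeq\End_{\Rep(G_g)}(\cM_g)$, and $H_\rho=G_\rho$ with $\psi_\rho$
trivial.
\item If $z=1$ and all dimensions are positive, let
$\omega\in H^4(G,\CC^\times)$ be the obstruction to such an extension.
Then (Theorem~\ref{t:twisted})
\[
(\cZ(\cA),\red)\simeq
\bigoplus_{[g]}\End_{\Vect_{G_g}^{\tau_g\omega}}(\cN_g),
\qquad\qquad
Z_\cA(S)\simeq\bigoplus_{[\rho]}\Rep^{\tau_\rho\omega}(G_\rho).
\]
Here $\tau$ is transgression, and $\cN_g$ has one simple object for each
$g$-fixed simple object of the modularization of $\cA$.
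\end{itemize}
The twisting can change the number of simple objects.
Section~\ref{s:example} gives a category with 25 simple objects whose torus
category has 1576 simple objects, against 4096 for its M\"uger center.
So the Crane-Yetter invariant of a modularizable category need not be the
product of the invariants of its M\"uger center and its modularization.
That factorization was conjectured in \cite[Conjecture 8.1]{BB}, and was recently
proved for orthogonal sums of cyclic pointed categories in \cite{Br}.

There is a good deal of related work. All surfaces are computed in \cite{KT} for
$\cA$ modular. For general $\cA$, punctured surfaces are presented by algebras in
\cite{BZBJ} and by tuples of half-braidings in \cite{Guu}.
Closest to our results on the annulus is the work of Johnson-Freyd and Reutter
\cite{JFR}. They identify modules over $(\cZ(\cA),\red)$ with the center of the
fusion 2-category of $\cA$-modules, count its components, and relate minimal
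extensions to equivalences of such centers.
In particular, the number of summands $\cT_g$ is due to them.
For $z=1$, the \emph{Morita classes} of the $\cT_g$ can be extracted from
\cite{JFR} together with \cite{De1,KTZ}.

The equivalence $\cT_\cM\simeq\End(\cM)$ is called cofactorizability in
\cite{BJSS}. D\'ecoppet \cite{De2} proves a version relative to the M\"uger
center, which describes the summand with $g=1$, and deduces that $\cA$ is
invertible over its M\"uger center. Kinnear \cite{Kin} develops that point of
view for quantum groups. The invertibility in Theorem~\ref{t:closed} is what
their work leads one to expect.
Physicists have predicted both the twisted gauge theories \cite{WC} and, for
$z=1$, the twisted doubles of centralizers \cite{LKW}.
Coloring some loops by a subcategory of a modular category is the idea behind
the dichromatic invariants, see \cite{BB}.

To our knowledge, the duality on arbitrary surfaces, the descriptions of the
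whole of $(\cZ(\cA),\red)$ up to tensor equivalence, and the proofs of the
formulas for closed surfaces are new.
We use neither fusion 2-categories nor the cobordism hypothesis.
Outside the hypotheses of the last two items above, we do not identify
the twistings with an obstruction class.

\subsection*{Notation, Conventions, and Standard Facts}

The ground field $\kk$ is algebraically closed of characteristic zero.
Functors are linear, module categories are finite semisimple, and fusion
subcategories carry the induced ribbon structure. A prime denotes the
centralizer. A \emph{surface} $\Sigma$ is a closed connected oriented surface
with $n\ge0$ points removed.
The category $Z_\cA(\Sigma)$ is the Karoubi envelope of the category of
$\cA$-labeled framed points in $\Sigma$ and $\cA$-skeins in $\Sigma\times[0,1]$.
The empty configuration is $\emptyset$, and a single point labeled $X$ is
written $X$. An \emph{$\cA$-loop} is a framed circle colored by
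$(\dim\cA)^{-1}\sum_{X\in\Irr(\cA)}d_X X$.
We rely on the following known results.

\smallskip\noindent
\textbf{(F1)} \cite{KT,Th1,Guu}.
The category $\cT_\cA$ is pivotal multifusion, and insertion into collars of the
punctures makes $Z_\cA(\Sigma)$ a finite semisimple
$\cT_\cA^{\boxtimes n}$-module. Every object is a summand of a one-point object,
with the point placed anywhere. The category of the disk is $\cA$.
If $\cM$ is modular, then the action on the disk gives
$\cT_\cM\simeq\End(\cM)$, and $Z_\cM(\Sigma)\simeq\cM^{\boxtimes n}$ as a
$\cT_\cM^{\boxtimes n}$-module.

\smallskip\noindent
\textbf{(F2)} (Excision along arcs \cite{KT,Co,GJS}.)
Let $n\geq1$, and let $\ell_1,\dots,\ell_r$ be disjoint arcs between punctures
that cut $\Sigma$ into a disk. Put
$L=\int^{A\in\cA}A^*\otimes A=\bigoplus_{A\in\Irr(\cA)}A^*\otimes A$. Then
\[
\Hom_{Z_\cA(\Sigma)}(X,X')\simeq\Hom_\cA(X,X'\otimes L^{\otimes r}).
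\]
The summand indexed by $(A_1,\dots,A_r)$ consists of the skeins that meet each
$\ell_j\times[0,1]$ in a single strand, colored $A_j$.

\smallskip\noindent
\textbf{(F3)} (Sliding and killing \cite{KT,Mu}.)
An $\cA$-colored strand can be slid over an $\cA$-loop.
If $\cB\subseteq\cM$ is a fusion subcategory and $X\in\cM$ is simple, then a
$\cB$-loop encircling a strand $X$ evaluates to $\id_X$ if $X\in\cB'$ and to $0$
otherwise. If $\cM$ is modular, then $\cB''=\cB$.

\smallskip\noindent
\textbf{(F4)} (Morita theory \cite[Sections 4.3, 7.12, 7.16]{EGNO}.)
A multifusion category $\cT$ is a direct sum of indecomposable ones, its
\emph{blocks}. Let $\one_i,\one_j$ be simple summands of the unit in the same
block. Then $\one_i\cT\one_j$ is an indecomposable module over the fusion
category $\one_i\cT\one_i$. The latter has the same center as the block, and we
call its Frobenius-Perron dimension the \emph{dimension} of the block.
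Let $\cN$ be a module on which no block acts by zero. Then the blocks of
$\End_\cT(\cN)$ correspond to those of $\cT$ and have the same dimensions, and
$\Fun_\cT(-,\cN)$ takes indecomposable $\cT$-modules to indecomposable
$\End_\cT(\cN)$-modules.

\smallskip
The $\cA$-loop along the core of the annulus is an idempotent endomorphism of
$\emptyset$. Let $\ee_\cA\in\cT_\cA$ be its image.
The next lemma is also well known (compare \cite{KT}).

\begin{lemma}\label{l:fill}
Let $\overline\Sigma$ be obtained from $\Sigma$ by filling one puncture, and let
$\cT_\cA$ act at that puncture. Then the functor
$Z_\cA(\Sigma)\to Z_\cA(\overline\Sigma)$ is the projection onto
$\ee_\cA Z_\cA(\Sigma)$ followed by an equivalence.
In particular $\cT_\cA\ee_\cA\simeq\cA$ as $\cT_\cA$-modules, with
$\ee_\cA\mapsto\one$.
\end{lemma}

\begin{proof}
The loop becomes contractible, so it is sent to the identity.
By general position the functor is full and dominant, and its kernel is spanned
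by differences of skeins related by moving a strand across the puncture.
By sliding, such a difference is annihilated by the loop.
\end{proof}

\section{Superposition of Skeins}\label{s:superposition}

In this section and the next, $\cM$ is modular and $\cA,\cB\subseteq\cM$ form a
\emph{centralizing pair}, meaning that $\cB=\cA'$.
By (F3), this condition is symmetric in $\cA$ and $\cB$.

\begin{definition}\label{d:superposition}
The \emph{superposition} functor
\[
\cup:Z_\cA(\Sigma)\times Z_\cB(\Sigma)\to Z_\cM(\Sigma)
\]
takes the union of marked points and the union of graphs, in general position.
It is well defined because an $\cA$-strand may pass through a $\cB$-strand.
The same definition applies to any two subcategories that centralize each other,
with values in the skein category of any category containing both.
\defend
\end{definition}

On the annulus, moving points radially gives isomorphisms
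$b\stk a\simeq a\cup b\simeq a\stk b$. We denote their composite by
$\sigma_{b,a}$. It is natural and multiplicative in both variables, since the
two kinds of strands move independently.
For the same reason, pushing points out of the collars gives coherent
isomorphisms
\[
a\cup(t\rhd b)\simeq t\rhd(a\cup b),\qquad
(t'\rhd a)\cup b\simeq t'\rhd(a\cup b)
\]
for $t\in\cT_\cB^{\boxtimes n}$ and $t'\in\cT_\cA^{\boxtimes n}$, under which
the two actions commute by means of $\sigma$.

\begin{definition}\label{d:Phi}
Let $\Phi_\Sigma$ be the $\cT_\cA^{\boxtimes n}$-module functor
\[
\Phi_\Sigma:Z_\cA(\Sigma)\to
\Fun_{\cT_\cB^{\boxtimes n}}\big(Z_\cB(\Sigma),Z_\cM(\Sigma)\big),
\qquad a\mapsto a\cup-\;.
\]
\defend
\end{definition}

The next proposition is the central step.
It says that an $\cM$-skein which commutes with all $\cB$-skeins is an
$\cA$-skein.

\begin{proposition}\label{p:ff}
If $n\geq1$, then $\Phi_\Sigma$ is fully faithful.
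\end{proposition}

\begin{proof}
Choose arcs $\ell_j$ as in (F2). It is enough to consider one-point objects
$X,X'$ placed away from the arcs and the collars.
Since $\cA$ is full in $\cM$, (F2) identifies $\Hom_{Z_\cA(\Sigma)}(X,X')$ with
the sum of those summands of $\Hom_{Z_\cM(\Sigma)}(X,X')$ whose colors
$A_1,\dots,A_r$ all lie in $\cA$.
Evaluating at $\emptyset$, we see that $\Phi_\Sigma$ is faithful.

Let $\eta:\Phi_\Sigma(X)\to\Phi_\Sigma(X')$ be a morphism of module functors, and
put $x=\eta_\emptyset$. If $b=t\rhd\emptyset$ is supported in the collars, then
$\eta_b=\id_t\rhd x$. Every object is a summand of such a $b$, so $x$ determines
$\eta$. It remains to show that $x$ is an $\cA$-skein.

Fix $j$ and $B\in\Irr(\cB)$. Let $b$ consist of two points labeled $B$ and $B^*$,
placed in the collars at the two ends of $\ell_j$.
Let $u:\emptyset\to b$ and $v:b\to\emptyset$ be the cap and the cup running along
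$\ell_j$, so that $v\circ u=d_B$. Naturality of $\eta$ gives
\[
(\id_{X'}\cup v)\circ\eta_b\circ(\id_X\cup u)=d_B\,x .
\]
The left side is $x$ together with a circle colored $B$ that bounds the rectangle
$\ell_j\times[0,1]$. Multiply by $d_B/\dim\cB$ and sum over $B$.
We find that $x$ is unchanged when its strand through this rectangle is encircled
by a $\cB$-loop. By (F3), only colors $A_j\in\cB'=\cA$ occur in $x$.
This holds for every $j$, which finishes the proof.
\end{proof}

Put $\cE=\cA\cap\cB$. This is the M\"uger center of both $\cA$ and $\cB$.
Let $\cK$ be the fusion subcategory generated by $\cA$ and $\cB$.
Then $\cK'=\cE$, so $(\cE,\cK)$ is a second centralizing pair.
The following lemma will let us compare the two pairs.

\begin{lemma}\label{l:factor}
Every object of $Z_\cK(\Sigma)$ is a summand of some $a\cup b$.
Every morphism $a\cup b\to a'\cup b'$ in $Z_\cK(\Sigma)$ is a sum of composites
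\[
a\cup b\xrightarrow{\;f\cup\id\;}a'\cup s\cup b
\xrightarrow{\;\id\cup g\;}a'\cup b',
\]
where $s\in Z_\cE(\Sigma)$, $f$ is a morphism of $Z_\cA(\Sigma)$, and $g$ is a
morphism of $Z_\cB(\Sigma)$.
\end{lemma}

\begin{proof}
Every object of $\cK$ is a summand of some $A\otimes B$ with $A\in\cA$ and
$B\in\cB$. This proves the first claim. It also lets us replace each edge of a
$\cK$-graph by an $\cA$-edge and a parallel $\cB$-edge.
After reordering its legs, each vertex is labeled by an element of some
$\Hom(\one,A\otimes B)\simeq\Hom(B^*,A)$.
The image of such a morphism lies in $\cA\cap\cB$. So the vertex splits into an
$\cA$-vertex and a $\cB$-vertex joined by an $\cE$-edge.

Now compress the $\cA$-graph into $\Sigma\times[0,\frac12)$ and the $\cB$-graph
into $\Sigma\times(\frac12,1]$, apart from vertical legs, and drag the joining
edges along. This only requires crossing changes between strands that centralize
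each other. Take $s$ to be the intersection of the joining edges with
$\Sigma\times\{\frac12\}$.
\end{proof}

\section{Crane-Yetter Theory for a Centralizing Pair}\label{s:main}

We treat the annulus first. For a fusion subcategory $\cC\subseteq\cM$, let
$R(\cC)$ be the category of objects $x\in\cT_\cM$ equipped with a half-braiding
$t\stk x\simeq x\stk t$ for $t\in\cT_\cC$.
It inherits a pivotal structure from $\cT_\cM$, because $\cT_\cC\to\cT_\cM$ is
pivotal. Under $\cT_\cM\simeq\End(\cM)$, a half-braiding is the same as a module
functor structure. Thus
\[
R(\cC)\simeq\End_{\cT_\cC}(\cM).
\]

\begin{proposition}\label{p:annulus}
The functor $\cT_\cA\to R(\cB)$, $a\mapsto(a,\sigma_{-,a})$, is a pivotal tensor
equivalence.
\end{proposition}

\begin{proof}
It is a pivotal tensor functor, since $\cT_\cA\to\cT_\cM$ is one and $\sigma$ is
multiplicative. The two collars of the annulus act by left and right stacking,
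and evaluation at $\emptyset$ identifies $\cT_\cB$-bimodule functors
$\cT_\cB\to\cT_\cM$ with $R(\cB)$. So our functor is $\Phi_{\Ann}$, and it is
fully faithful by Proposition~\ref{p:ff}.

By (F2), $\cT_\cB\to\cT_\cM$ is faithful. Hence (F4) applies to $\cM$, and
$R(\cB)$ has as many blocks as $\cT_\cB$, with the same dimensions.
A fully faithful tensor functor is bijective on simple summands of the unit, and
it sends each block into a block. So $\cT_\cA$ has at least as many blocks as
$\cT_\cB$. Exchanging $\cA$ and $\cB$ shows that the numbers are equal.

Each block of $\cT_\cA$ therefore lies in its own block of $R(\cB)$, whose
dimension is at least as large. Sum these inequalities and exchange $\cA$ and
$\cB$ again; it follows that they are all equalities.
So $\one_i\cT_\cA\one_i=\one_iR(\cB)\one_i$ for all $i$.
For $i,j$ in the same block, $\one_i\cT_\cA\one_j$ is then a nonzero submodule of
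the indecomposable module $\one_iR(\cB)\one_j$, and the two coincide.
\end{proof}

\begin{remark}
Under \eqref{e:tham}, the object $(X,\gamma)$ corresponds to the summand of the
one-point object $X$ cut out by an $\cA$-loop along the core that meets $X$ in
$\gamma$. Passing a strand $M\in\cM$ through the hole turns this idempotent into a
projector on $X\otimes M$. The endofunctor of $\cM$ attached to $(X,\gamma)$ sends
$M$ to the image of that projector.
If $\cM=\cZ(\cA)$ and $M=(Y,\mu)$, this is the projector $Q_{\gamma,\mu}$ of
\cite{Th1}, and the endofunctor is $(X,\gamma)\red-$.
\defend
\end{remark}

\begin{theorem}\label{t:main}
Let $\cA,\cB$ be a centralizing pair in a modular category $\cM$.
For every surface $\Sigma$ with $n\geq0$ punctures, superposition gives an
equivalence of $\cT_\cA^{\boxtimes n}$-modules
\[
\Phi_\Sigma:Z_\cA(\Sigma)\simeq
\Fun_{\cT_\cB^{\boxtimes n}}\big(Z_\cB(\Sigma),\cM^{\boxtimes n}\big).
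\]
For the annulus it is a pivotal tensor equivalence
$(\cZ(\cA),\red)\simeq\End_{(\cZ(\cB),\red)}(\cM)$.
\end{theorem}

\begin{proof}
The last statement is Proposition~\ref{p:annulus} combined with \eqref{e:tham}.

Let $n\geq1$. By the same proposition,
$\cT_\cA^{\boxtimes n}\simeq\End_{\cT_\cB^{\boxtimes n}}(\cM^{\boxtimes n})$.
Let $m_\cA$ be the number of indecomposable summands of the
$\cT_\cA^{\boxtimes n}$-module $Z_\cA(\Sigma)$, and define $m_\cB$ likewise.
By (F4), the target of $\Phi_\Sigma$ has $m_\cB$ indecomposable summands.
By Proposition~\ref{p:ff}, $\Phi_\Sigma$ is an equivalence onto the sum of
$m_\cA$ of them. So $m_\cA\leq m_\cB$. By symmetry equality holds, and
$\Phi_\Sigma$ is an equivalence.

Now let $S$ be closed, and let $\Sigma$ be $S$ with one puncture.
By (F3), the action on $Z_\cM(\Sigma)\simeq\cM$ satisfies
$\ee_\cA\cM=\cB$ and $\ee_\cM\cM=\Vect$.
Applying $\ee_\cA$ to $\Phi_\Sigma$ and using Lemma~\ref{l:fill}, we get
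\[
Z_\cA(S)\simeq\Fun_{\cT_\cB}(Z_\cB(\Sigma),\cB)
\simeq\Fun_{\cT_\cB}(\cT_\cB\ee_\cB,Z_\cB(\Sigma))^{\op}
\simeq(\ee_\cB Z_\cB(\Sigma))^{\op}
\simeq\Fun(Z_\cB(S),\Vect).
\]
The second equivalence takes left adjoints, the third evaluates at $\ee_\cB$, and
the fourth is the Yoneda embedding.
The composite sends $a$ to the functor $b\mapsto\Hom_\cM(\one,a\cup b)$.
By Lemma~\ref{l:fill} for $\cM$, the functor $\Hom_\cM(\one,-)$ is the filling
functor $Z_\cM(\Sigma)\to Z_\cM(S)\simeq\Vect$. So the composite is $\Phi_S$.
\end{proof}

\section{$\cA$ Premodular}\label{s:premodular}

Let $\cA$ be any premodular category, with M\"uger center $\cE$.
By Deligne's theorem \cite[Section 9.9]{EGNO}, $\cE\simeq\Rep(G,z)$ as a braided
category, where $z\in G$ is central and $z^2=1$.
We make no assumption on the twist $\theta$ of $\cE$; it always satisfies
$\theta^2=1$. Superposition makes $Z_\cE(\Sigma)$ a symmetric tensor category
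acting on $Z_\cA(\Sigma)$. We begin by recalling its structure (compare
\cite{BZBJ,Th1,Was}). We write $\cO(P)$ for the algebra of functions on a finite
set $P$.

\begin{lemma}\label{l:symmetric}
As symmetric tensor categories,
$Z_\cE(\Sigma)\simeq\bigoplus_{[\rho]}\Rep(G_\rho,z)$, where $[\rho]$ runs over
$\Hom(\pi_1(\Sigma),G)/G$.
\end{lemma}

\begin{proof}
Inserting a point gives a dominant symmetric tensor functor
$\cE\to Z_\cE(\Sigma)$. So $Z_\cE(\Sigma)$ is the category of modules over the
commutative algebra in $\cE$ that represents $V\mapsto\Hom(V,\emptyset)$.
If $n\geq1$, then by (F2) this algebra is $L^{\otimes r}=\cO(G^r)$, with $G$
acting by conjugation. Transporting a point along the suitably framed loop dual
to $\ell_j$ acts on the fiber over $(g_1,\dots,g_r)$ by $g_j$.

For a closed surface $S$, start from $S$ with one puncture and standard
generators $a_i,b_i$. Filling the puncture forces transport around it to be
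trivial. Taking the framing into account, this transport is
$\theta^{\pm\chi(S)}\prod_i[a_i,b_i]$. The Euler characteristic $\chi(S)$ is even,
so the relation imposed is $\prod_i[a_i,b_i]=1$.
In all cases the algebra is $\cO(\Hom(\pi_1(\Sigma),G))$, and we decompose it
into orbits.
\end{proof}

For the next two theorems take $\cM=\cZ(\cA)$, which is modular and contains
$\cA$. Define $\cB$ and $\cK$ as in Section~\ref{s:superposition}.
The half-braidings $\sigma$ give a braided functor
\[
\iota:\cT_\cE\simeq\bigoplus_{[g]}\Rep(G_g,z)\longrightarrow\cZ(\cT_\cA).
\]

\begin{theorem}\label{t:blocks}
The functor $\iota$ is fully faithful, and its image is its own centralizer.
Consequently $(\cZ(\cA),\red)$ has one block $\cT_g$ for each conjugacy class of
$G$. This block has dimension $|G_g|$, and $\cZ(\cT_g)$ is a minimal
nondegenerate extension of $\Rep(G_g,z)$.
\end{theorem}

\begin{proof}
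Since $\cT_\cA\simeq R(\cB)$, an object of $\cZ(\cT_\cA)$ is a triple
$(x,\alpha,\beta)$. Here $x\in\cT_\cM$, $\beta$ is a half-braiding against
$\cT_\cB$, and $\alpha$ is a half-braiding against $\cT_\cA$ whose components are
morphisms of $R(\cB)$. The last condition says that $\sigma_{b,a}$ intertwines the
crossings of $x$ with $b\stk a$ and with $a\stk b$. Equivalently, the isomorphisms
\[
\delta_{a,b}=(\alpha_a\stk\id)\circ(\id\stk\beta_b):
a\stk b\stk x\to x\stk a\stk b
\]
form a half-braiding against the tensor functor
$\cT_\cA\boxtimes\cT_\cB\to\cT_\cM$.

Proposition~\ref{p:annulus} for the pair $(\cE,\cK)$ gives
$\cT_\cE\simeq R(\cK)$. In these terms, $\iota$ restricts a half-braiding along
$\cT_\cA\boxtimes\cT_\cB\to\cT_\cK$. That functor is dominant by
Lemma~\ref{l:factor}, so $\iota$ is fully faithful.

The image of $\iota$ is symmetric. Conversely, suppose $(x,\alpha,\beta)$
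centralizes it. For $s\in\cT_\cE$, the two braidings between $\iota(s)$ and this
object are $\alpha_s$ and $\beta_s^{-1}$, so $\alpha_s=\beta_s$. Hence
$\delta_{a\stk s,b}=\delta_{a,s\stk b}$.
By Lemma~\ref{l:factor}, $\delta$ is then natural for all morphisms of $\cT_\cK$
between objects of the form $a\stk b$. It therefore extends to a half-braiding
against $\cT_\cK$, and $(x,\alpha,\beta)$ lies in the image of $\iota$.

The blocks of $\cT_\cA$ correspond to the simple summands of the unit of
$\cZ(\cT_\cA)$, hence to those of the unit of $\cT_\cE$.
Each $\cZ(\cT_g)$ is the center of a fusion category, so it is nondegenerate.
It contains $\Rep(G_g,z)$ as its own centralizer, so its Frobenius-Perron
dimension is $|G_g|^2$ \cite{DGNO}.
\end{proof}

We write $\Rep^\psi(H)$ for the category of projective representations of $H$
with cocycle $\psi$.

\begin{theorem}\label{t:closed}
Let $S$ be closed. Then $Z_\cA(S)$ is an invertible $Z_\cE(S)$-module, that is,
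the action gives an equivalence $Z_\cE(S)\simeq\End_{Z_\cE(S)}(Z_\cA(S))$.
As $Z_\cE(S)$-modules,
\[
Z_\cA(S)\simeq\bigoplus_{[\rho]}\Rep^{\psi_\rho}(H_\rho),
\]
where $H_\rho\subseteq G_\rho$ satisfies $H_\rho\langle z\rangle=G_\rho$ and
$\psi_\rho\in H^2(H_\rho,\kk^\times)$.
\end{theorem}

\begin{proof}
Let $s_1,s_2\in Z_\cE(S)$, and let $\eta_a:s_1\cup a\to s_2\cup a$ be a morphism
of module functors. The morphisms $\eta_a\cup\id_b$ of $Z_\cM(S)$ are natural in
$a$ and in $b$. The module condition gives
$\eta_{a\cup s}\cup\id_b=\eta_a\cup\id_{s\cup b}$.
By Lemma~\ref{l:factor}, they define a natural transformation between the functors
$s_1\cup-$ and $s_2\cup-$ from $Z_\cK(S)$ to $Z_\cM(S)$.
By Theorem~\ref{t:main} for $(\cE,\cK)$, it equals $\varphi\cup\id$ for a unique
$\varphi:s_1\to s_2$. By Theorem~\ref{t:main} for $(\cA,\cB)$, it follows that
$\eta_a=\varphi\cup\id_a$. So the action functor is fully faithful.

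Decompose $Z_\cA(S)=\bigoplus_{[\rho]}Z_\rho$ according to
Lemma~\ref{l:symmetric}. Since $\Rep(G_\rho,z)$ embeds fully in
$\End_{\Rep(G_\rho)}(Z_\rho)$, the latter has a simple unit. So $Z_\rho$ is nonzero
and indecomposable. The two fusion categories have the same dimension by (F4), so
the embedding is an equivalence.

Every indecomposable $\Rep(G_\rho)$-module has the form $\Rep^\psi(H)$ for a
subgroup $H$ \cite[Section 7.12]{EGNO}.
Let $V=\cO(G_\rho/H\langle z\rangle)$, an even representation.
Each $v\in V^H$ gives a morphism of module functors $\id\to V\otimes-$, namely
$m\mapsto v\otimes m$. By fullness $\dim V^H\leq\dim V^{G_\rho}=1$.
But $V^H$ contains both the constants and the indicator function of the trivial
coset. Hence $H\langle z\rangle=G_\rho$.
\end{proof}

A \emph{minimal modular extension} of $\cA$ is a modular category
$\cM\supseteq\cA$ in which $\cA'=\cE$. The action of $\cT_\cE$ splits it as
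$\cM=\bigoplus_{[g]}\cM_g$, where $\cM_g$ is a $\Rep(G_g)$-module.

\begin{corollary}\label{c:minimal}
If $\cM$ is a minimal modular extension of $\cA$, then
\[
(\cZ(\cA),\red)\simeq\bigoplus_{[g]}\End_{\Rep(G_g)}(\cM_g)
\]
as tensor categories, and $Z_\cA(S)\simeq Z_\cE(S)$ as $Z_\cE(S)$-modules for
every closed $S$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{t:main} with $\cB=\cE$. For the second claim, $\Phi_S$ is
$Z_\cE(S)$-linear, and $s\mapsto\Hom(\emptyset,s\cup-)$ identifies $Z_\cE(S)$ with
$\Fun(Z_\cE(S),\Vect)$ as a module.
\end{proof}

The two cases computed in \cite{Th1} are $\cM=\cA$ for $\cA$ modular, and
$\cM=\cZ(\cA)$ for $\cA$ symmetric.

\section{$\cA$ Modularizable}\label{s:modularizable}

In this section $\kk=\CC$, and all premodular categories are \emph{positive}:
simple objects have positive dimensions. This includes the unitary ones.
Assume that $z=1$. Then $\cA\simeq\cC^G$, where the modularization $\cC$ is a
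positive modular category with a braided action of $G$.
Conversely, every such equivariantization has M\"uger center $\Rep(G)$
\cite{DGNO}. Braided actions preserve the positive ribbon structure, since it is
unique. We write cohomology additively, with coefficients in $\CC^\times$ unless
stated otherwise.

An action of a finite group $\Gamma$ on $\cC$ has a class $O_4\in H^4(\Gamma)$,
the obstruction to a $\Gamma$-crossed braided extension of $\cC$
\cite{ENO,CGPW}. We need three of its properties.

\smallskip\noindent
\textbf{(O1)} It is natural in $\Gamma$, and additive under Deligne products with
the diagonal action.

\smallskip\noindent
\textbf{(O2)} If $O_4=0$, then $\cC^\Gamma$ has a minimal modular extension,
namely the equivariantization of the crossed extension.
(Its global and Frobenius-Perron dimensions both equal $|\Gamma|^2\dim\cC$, so it
has a positive ribbon structure.)

\smallskip\noindent
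\textbf{(O3)} Let $N$ be a finite $\Gamma$-module and
$\hat N=\Hom(N,\CC^\times)$. Let $\cC(N)=\cZ(\Vect_N)$.
Its simple objects form the group $N\oplus\hat N$, and its double braiding is
$b((x,\phi),(x',\phi'))=\phi(x')\phi'(x)$.
The obvious strict action of $\Gamma$ has $O_4=0$.
Given a 2-cocycle $\lambda=(\nu,\mu)$ with values in $N\oplus\hat N$, multiply the
isomorphisms $g(hV)\simeq(gh)V$ by $b(\lambda(g,h),ghV)$.
The resulting action has $O_4=\pm\langle\nu\smile\mu\rangle$, where
$\langle\,\rangle$ is the evaluation pairing \cite[Section 8.7]{ENO}, \cite{CGPW}.

\smallskip
Here and below, a sign $\pm$ is fixed by conventions. It does not depend on the
groups, categories or cocycles involved.
We let $\omega\in H^4(G)$ be the class $O_4$ of the action with
$\cA\simeq\cC^G$.

\begin{definition}
Let a group $\Gamma$ act on $\cC$, and let $P\to\Sigma$ be the principal
$\Gamma$-bundle with holonomy $\rho$.
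To a ball $U\subset\Sigma\times[0,1]$ assign the ribbon category of
$\Gamma$-equivariant families of objects of $\cC$ indexed by the sheets of $P$
over $U$. This category is equivalent to $\cC$.
Colorings and skein relations are local, so they make sense for this local
system of categories. We denote the resulting Karoubian skein category by
$Z_\cC(\Sigma;\rho)$. The automorphisms of $P$ act on it.
\defend
\end{definition}

(See \cite{KM} for the corresponding factorization homology.)
Lemma~\ref{l:fill} remains valid at a puncture with trivial holonomy, since its
proof is local. In (F2), the local system is trivial on the disk and is glued
along $\ell_j$ by a holonomy $g_j$. So the $j$-th factor $L$ is replaced by
$L_{g_j}$, where $L_g=\int^{V\in\cC}V^*\otimes g(V)$.

\begin{lemma}\label{l:descent}
There is an equivalence
$Z_\cA(\Sigma)\simeq\bigoplus_{[\rho]}Z_\cC(\Sigma;\rho)^{G_\rho}$,
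which is a tensor equivalence for the annulus.
On the summand of $\rho$, the category $Z_\cE(\Sigma)$ acts through the
tautological action of $\Rep(G_\rho)$.
\end{lemma}

\begin{proof}
An object of $\cC^G$ gives a constant equivariant family. So an $\cA$-skein gives
a twisted skein for every bundle, compatibly with isomorphisms of bundles and with
stacking. This defines the functor. It turns a representation of $G$ into the
associated local system of vector spaces, which proves the last claim.

The forgetful functor $F:\cA\to\cC$ is dominant. So the underlying object of any
$y\in Z_\cC(\Sigma;\rho)^{G_\rho}$ is a summand of some $FX$. Then $y$ is a
summand of the image of $X\otimes\cO(G)$. It remains to prove full faithfulness.

Let $n\geq1$. On morphisms between one-point objects, the functor is the map
\[
\Hom_\cC\big(FX,FX'\otimes(FL)^{\otimes r}\big)^G\to
\Big(\bigoplus_{g_1,\dots,g_r}
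\Hom_\cC(FX,FX'\otimes L_{g_1}\otimes\dots\otimes L_{g_r})\Big)^G
\]
induced by the morphism $FL\to\bigoplus_gL_g$ that comes from the equivariant
structures. This morphism is invertible. Indeed, the right adjoint $I$ of $F$
satisfies $FI=\bigoplus_g g$, and for $W\in\cC$ our morphism induces the
adjunction isomorphism
\[
\Hom\big(\textstyle\bigoplus_gL_g,W\big)=\Nat(FI,-\otimes W)
\simeq\Nat(F,F(-)\otimes W)=\Hom(FL,W).
\]

For a closed surface, remove a point and consider the $\cA$-loop around it.
Multiplying it by a parallel circle colored $\cO(G)$ rescales it by $|G|$.
Over a bundle with holonomy $g$ around the puncture, that circle evaluates to the
character of $\cO(G)$ at $g$. So the $\cA$-loop is sent to zero unless $g=1$.
If $g=1$, it is sent to the $\cC$-loop, because $F$ preserves normalized regular
elements \cite[Section 6.2]{EGNO}. Now apply Lemma~\ref{l:fill} on both sides.
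\end{proof}

\begin{lemma}\label{l:fibers}
For closed $S$ we have $Z_\cC(S;\rho)\simeq\Vect$.
For the annulus we have a tensor equivalence $Z_\cC(\Ann;g)\simeq\End(\cN_g)$,
where $\cN_g$ is semisimple with $|\Irr(\cC)^g|$ simple objects.
\end{lemma}

\begin{proof}
A Karoubian category with an action of a finite group $H$ is recovered from its
equivariantization as the category of $\cO(H)$-modules \cite[Section 4]{DGNO}.
The first claim thus follows from Lemma~\ref{l:descent} and
Theorem~\ref{t:closed}, in which now $H_\rho=G_\rho$.

Let $\cD=Z_\cC(\Ann;g)$. It is multifusion, since $\cD^{G_g}\simeq\cT_g$ is.
The natural functor $\cZ(\cD)^{G_g}\to\cZ(\cD^{G_g})$ is fully faithful, because
$\cD^{G_g}\to\cD$ is dominant. Its image contains and centralizes $\Rep(G_g)$.
By Theorem~\ref{t:blocks}, $\cZ(\cD)^{G_g}=\Rep(G_g)$, so $\cZ(\cD)=\Vect$.
Thus $\cD$ has one block, of dimension 1, and $\cD\simeq\End(\cN_g)$ for some
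$\cN_g$. The number of simple objects of $\cN_g$ is
$\dim\End_\cD(\emptyset)=\dim\Hom(\one,L_g)=|\Irr(\cC)^g|$.
\end{proof}

An action of a finite group $H$ on $\Vect$ is a class $\psi\in H^2(H)$, and its
equivariantization is $\Rep^\psi(H)$.
For a tensor action of $H$ on $\End(\cN)$, each $h$ acts as conjugation by an
autoequivalence $T_h$ of $\cN$. The composition isomorphisms lift to
$T_hT_{h'}\simeq T_{hh'}$, uniquely up to scalars. Their failure of associativity
is a class $\alpha\in H^3(H)$. Then $\cN$ is a $\Vect_H^\alpha$-module, and
$\End(\cN)^H=\End_{\Vect_H^\alpha}(\cN)$.
We will compute $\psi$ and $\alpha$ together, by showing that they depend
additively on $O_4$ and then evaluating them on pointed categories.

Let $Y$ be the circle or a closed surface of positive genus.
Put $d=\dim Y$ and $\pi=\pi_1(Y)$, and let $\xi$ generate $H^d(Y,\ZZ)$.
Let $\Sigma$ be the annulus if $d=1$, and $Y$ itself if $d=2$.
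Fix a finite group $H$.

\begin{definition}
A \emph{datum} $\kappa$ consists of a positive modular category $\cC$, a
homomorphism $q:\pi\to Q$ to a finite group, and an action of $H\times Q$ on
$\cC$. Let $o(\kappa)\in H^4(H\times\pi)$ be the pullback of $O_4$.
The group $H$ acts on $Z_\cC(\Sigma;q)$, and Lemma~\ref{l:fibers} applies with
$G=H\times Q$. Let $c(\kappa)\in H^{4-d}(H)$ be the class of this action.
\defend
\end{definition}

Both classes depend only on the induced action of $H\times\pi$.

\begin{lemma}\label{l:additive}
The classes $o(\kappa)$ form a subgroup of $H^4(H\times\pi)$, and
$o(\kappa)\mapsto c(\kappa)$ is a well-defined homomorphism on it.
\end{lemma}

\begin{proof}
By (F2) and Lemma~\ref{l:fill}, twisted skein categories are multiplicative under
Deligne products. So $c$ is additive, and so is $o$ by (O1).
Each $o(\kappa)$ is torsion, so some Deligne power of $\kappa$ realizes
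$-o(\kappa)$. It therefore suffices to show that $o(\kappa)=0$ implies
$c(\kappa)=0$.

The class $O_4$ comes from a class with coefficients in a finite group of roots
of unity. The roots of unity form a direct summand of $\CC^\times$, and the
cohomology of $H\times\pi$ commutes with direct limits. So the pullback vanishes
already with some finite coefficients.
The group $\pi$ is good in the sense of Serre \cite{GJZ}, and hence so is
$H\times\pi$: its cohomology with finite coefficients is the direct limit of the
cohomology of its finite quotients.
After replacing $Q$ by a finer quotient of $\pi$, we may thus assume $O_4=0$ on
$G=H\times Q$.

By (O2), Corollary~\ref{c:minimal} now applies to $\cC^G$.
For $d=2$ it gives $\psi=0$ on all of $G_q$.
For $d=1$, let $g\in G$ be the holonomy. The corollary gives a Morita equivalence
between $\cT_g$ and $\Rep(G_g)$. The induced equivalence of centers matches the two
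copies of $\Rep(G_g)$, since both act on $\cM_g$ through $\cT_\cE$ with the
half-braidings $\sigma$.
De-equivariantize both centers by this subcategory.
One gives $\Vect_{G_g}^{\pm\alpha}$ and the other gives $\Vect_{G_g}$
\cite[Section 4.4]{DGNO}. So $\alpha=0$.
In both cases, restriction to $H$ gives $c(\kappa)=0$.
\end{proof}

\begin{lemma}\label{l:bounding}
Suppose that $d=1$ and $q$ is trivial, or that $d=2$ and $q$ extends over a
handlebody bounded by $Y$. Then $c(\kappa)=0$.
\end{lemma}

\begin{proof}
For $d=1$ we may take $\cN=\cC$, the category of the disk, on which $H$ itself
acts.

For $d=2$, let $m_1,\dots,m_k$ be a complete system of meridians of the
handlebody. The local system and its $H$-action are constant along each $m_j$.
Let $p\in\End(\emptyset)$ be the product of the $\cC$-loops along the $m_j$.
This is an $H$-invariant idempotent. It fixes the empty skein in the handlebody,
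which is nonzero by (F2) applied to a planar surface. So $p\neq0$.

Let $x\in\End(\emptyset)$. In $pxp$, slide the upper loop along $m_j$ over the
lower one. It becomes a $\cC$-loop encircling all strands of $x$ that cross
$m_j\times[0,1]$. Since $\cC$ is modular, (F3) cuts these strands.
What remains, apart from the lower loops, lies over the sphere with holes
$Y\setminus\bigcup_j m_j$. The lower loops let strands slide across every hole,
so $pxp$ is a multiple of $p$.
The image of $p$ is thus a simple object with an $H$-equivariant structure, and
$c(\kappa)=0$.
\end{proof}

The following way of realizing a class by abelian gauge theory is a standard
device (compare \cite{Ta}).

\begin{lemma}\label{l:model}
For every $t\in H^{4-d}(H)$ there is a datum with $o(\kappa)=\pm\,\xi\times t$
and $c(\kappa)=\pm t$.
\end{lemma}

\begin{proof}
We first write $t=\langle\chi\smile\mu\rangle$, where $N$ is a finite $H$-module,
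$\chi\in Z^{2-d}(H,N)$ and $\mu\in Z^2(H,\hat N)$.
Represent $t$ by a cocycle with values in the $m$-th roots of unity.
If $d=2$, take $N=\ZZ/m$ and $\chi=1$.
If $d=1$, take $N$ to be the augmentation ideal of $(\ZZ/m)[H]$ and
$\chi(h)=h-1$. Cup product with this $\chi$ is, up to sign, the
dimension-shifting isomorphism $H^2(H,\hat N)\simeq H^3(H,\ZZ/m)$.

Let $\pi$ act trivially on $N$. Let $H\times\pi$ act on $\cC(N)$ as in (O3), with
$\lambda=(\xi\smile\chi,\mu)$. By goodness, $\xi$ modulo $m$ is pulled back from a
finite quotient, so this defines a datum. By (O3), $o(\kappa)=\pm\,\xi\times t$.

Let $d=2$. Consider a point labeled $(x,\phi)$, and a small circle around it
colored by the invertible object $J=(0,\phi')$. The circle acts as $\phi'(x)$.
It also bounds the complementary surface, over which $J$ extends to a section of
the local system. A circle colored by that section evaluates to 1, because saddle
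moves reduce it to a trivial circle.
The two colorings of the circle differ by the obstruction to extending $J$ over
all of $Y$, which is $b(\lambda([Y]),J)^{\pm1}=\phi'(\chi)^{\pm1}$.
Since $\phi'$ is arbitrary, the one-point object is zero unless $x=\pm\chi$.
Now $H$ acts by identity functors, and its composition isomorphisms on this
object are the scalars $\mu(h,h')(x)$. Hence $c(\kappa)=\pm t$.

Let $d=1$. Then $\lambda$ vanishes on $\pi$, so the category of the annulus is
$\End(\cC(N))$. The generator of $\pi$ commutes with $h\in H$ up to the
automorphism $b(\chi(h),-)$. So $h$ acts on a skein by applying $h$ to its colors,
and then multiplying by $b(\chi(h),V)^{\pm1}$ for each strand $V$ that crosses a
fixed radius. This scalar is the effect of a strand colored $\pm\chi(h)$ through
the hole. We may therefore take $T_h(y)=hy+\epsilon\chi(h)$ on simple objects
$y\in N\oplus\hat N$, for a fixed sign $\epsilon$.
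The composition isomorphism lifts to $T_hT_{h'}\simeq T_{hh'}$, acting at $y$ by
$b(\mu(h,h'),T_{hh'}y)$. By the cocycle identity for $\mu$, the two isomorphisms
$T_hT_{h'}T_{h''}\simeq T_{hh'h''}$ differ by
$b(\chi(h),h\mu(h',h''))^{\pm1}$. Hence again $c(\kappa)=\pm t$.
\end{proof}

Let $Y$ be the circle or any closed surface.
A homomorphism $\rho:\pi_1(Y)\to G$ gives a map $Y\times BG_\rho\to BG$.
The \emph{transgression} $\tau_\rho\omega\in H^{4-d}(G_\rho)$ is obtained by
pulling back $\omega$ and integrating over $Y$. We normalize the sign of the
integration so that it absorbs the signs in Lemma~\ref{l:model}.

\begin{theorem}\label{t:twisted}
Let $\cA$ be a positive premodular category with M\"uger center $\Rep(G)$,
modularization $\cC$ and obstruction class $\omega$. There is a tensor equivalence
\[
(\cZ(\cA),\red)\simeq
\bigoplus_{[g]}\End_{\Vect_{G_g}^{\tau_g\omega}}(\cN_g),
\]
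where $\cN_g$ has $|\Irr(\cC)^g|$ simple objects. For every closed surface $S$,
\[
Z_\cA(S)\simeq\bigoplus_{[\rho]\in\Hom(\pi_1(S),G)/G}
\Rep^{\tau_\rho\omega}(G_\rho).
\]
\end{theorem}

\begin{proof}
For the sphere, $\emptyset$ is a simple equivariant object of $Z_\cC(S)$, and the
transgression is zero, so the claim holds. In the other cases, take $H=G_\rho$ and
$Q=\rho(\pi)$, acting through the multiplication $H\times Q\to G$.
By Lemmas~\ref{l:descent} and~\ref{l:fibers}, it is enough to prove that
$c(\kappa)=\int_Yo(\kappa)$ for every datum.

By the K\"unneth formula,
\[
o(\kappa)=o_0+\sum_u u^*\times o_u+\xi\times t,
\]
with $o_0\in H^4(H)$, $o_u\in H^3(H)$ and $t\in H^{4-d}(H)$.
The middle sum is present only for $d=2$. It runs over the standard generators $u$
of $\pi$, and $u^*:\pi\to\ZZ$ denotes the dual class.

Replacing $q$ by the trivial homomorphism gives a datum with class $o_0$.
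Precomposing $q$ with $w\mapsto u^{u^*(w)}$ gives a datum with class
$o_0+u^*\times o_u$. Each $u^*$ extends over a handlebody, so
Lemma~\ref{l:bounding} applies to all of these data.
The homomorphism of Lemma~\ref{l:additive} is thus defined and zero on $o_0$ and
on each $u^*\times o_u$. On $\xi\times t$ it agrees with $\int_Y$, by
Lemma~\ref{l:model}.
\end{proof}

\subsection{The torus for a twisted $\Rep(D_8\times D_8)$}\label{s:example}

Let $G=(\ZZ/2)^4$, with coordinates $x_1,\dots,x_4\in H^1(G,\ZZ/2)$.
Let $G$ act on the toric code $\cC=\cC(\ZZ/2)$ as in (O3), with
$\lambda=(x_1x_2,x_3x_4)$, and put $\cA=\cC^G$.
As a fusion category $\cA$ is $\Rep(D_8\times D_8)$, where $D_8$ is the dihedral
group of order 8. Its obstruction class is $\omega=(-1)^{x_1x_2x_3x_4}$.

\begin{corollary}
For this category, $Z_\cA(\mathbf T^2)$ has $1576$ simple objects.
The Crane-Yetter invariants of $\mathbf T^4$ for $\cA$, $\Rep(G)$ and $\cC$ are
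$1576$, $4096$ and $1$, respectively.
In particular, the first is not the product of the other two.
\end{corollary}

\begin{proof}
The value of $\omega$ on the 4-torus with holonomies $g,h,k,l$ is
$(-1)^{\det(g,h,k,l)}$. So for $\rho=(g,h)$, the commutator pairing of
$\tau_\rho\omega$ is $(-1)^{\det(g,h,-,-)}$.
The number of irreducible projective representations of an abelian group is the
order of the radical of this pairing. That order is 4 for the $15\cdot14=210$
linearly independent pairs $(g,h)$, and 16 for the other 46 pairs.
By Theorem~\ref{t:twisted}, the number of simple objects is
$210\cdot4+46\cdot16=1576$. For $\Rep(G)$ it is $16^3=4096$, and for $\cC$ it is 1.

The Crane-Yetter invariant of $\mathbf T^3\times S^1$ is the dimension of the state
space of $\mathbf T^3$, which is its skein module \cite{Th2}.
Cutting along $\mathbf T^2$ identifies this module with the coend
$\int^{a}\Hom(a,a)$ over the category of the torus. Its dimension is the number of
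simple objects.
\end{proof}

\begin{remark}
The usual normalizations of the invariant differ by powers of the global dimension.
Since $\dim\cA=\dim\Rep(G)\cdot\dim\cC$, the factorization fails in each of them.
\defend
\end{remark}

\begin{thebibliography}{CGPW}

\bibitem[BB]{BB} M. B\"arenz and J. Barrett,
\emph{Dichromatic state sum models for four-manifolds from pivotal functors},
Comm. Math. Phys. \textbf{360} (2018), 663--714.

\bibitem[BZBJ]{BZBJ} D. Ben-Zvi, A. Brochier, and D. Jordan,
\emph{Integrating quantum groups over surfaces},
J. Topol. \textbf{11} (2018), 874--917.

\bibitem[Br]{Br} L. H. Brewis,
\emph{Torsion, quadratic refinements and covers in four-dimensional gauge theory II:
Crane--Yetter invariants of pointed categories and torsion backgrounds},
arXiv:2612.04424.

\bibitem[BJSS]{BJSS} A. Brochier, D. Jordan, P. Safronov, and N. Snyder,
\emph{Invertible braided tensor categories},
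Algebr. Geom. Topol. \textbf{21} (2021), 2107--2140.

\bibitem[Co]{Co} J. Cooke,
\emph{Excision of skein categories and factorisation homology},
Adv. Math. \textbf{414} (2023), 108848.

\bibitem[CKY]{CKY} L. Crane, L. H. Kauffman, and D. N. Yetter,
\emph{State-sum invariants of 4-manifolds},
J. Knot Theory Ramifications \textbf{6} (1997), 177--234.

\bibitem[CGPW]{CGPW} S. X. Cui, C. Galindo, J. Y. Plavnik, and Z. Wang,
\emph{On gauging symmetry of modular categories},
Comm. Math. Phys. \textbf{348} (2016), 1043--1064.

\bibitem[De1]{De1} T. D. D\'ecoppet,
\emph{Drinfeld centers and Morita equivalence classes of fusion 2-categories},
arXiv:2211.04917.

\bibitem[De2]{De2} T. D. D\'ecoppet,
\emph{Relative invertibility and full dualizability of finite braided tensor
categories}, arXiv:2506.16241.

\bibitem[DGNO]{DGNO} V. Drinfeld, S. Gelaki, D. Nikshych, and V. Ostrik,
\emph{On braided fusion categories I},
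Selecta Math. (N.S.) \textbf{16} (2010), 1--119.

\bibitem[EGNO]{EGNO} P. Etingof, S. Gelaki, D. Nikshych, and V. Ostrik,
\emph{Tensor categories}, Math. Surveys Monogr. \textbf{205},
Amer. Math. Soc., 2015.

\bibitem[ENO]{ENO} P. Etingof, D. Nikshych, and V. Ostrik,
\emph{Fusion categories and homotopy theory},
Quantum Topol. \textbf{1} (2010), 209--273.

\bibitem[GJZ]{GJZ} F. Grunewald, A. Jaikin-Zapirain, and P. A. Zalesskii,
\emph{Cohomological goodness and the profinite completion of Bianchi groups},
Duke Math. J. \textbf{144} (2008), 53--72.

\bibitem[GJS]{GJS} S. Gunningham, D. Jordan, and P. Safronov,
\emph{The finiteness conjecture for skein modules}, arXiv:1908.05233.

\bibitem[Guu]{Guu} J.-C. Guu,
\emph{Categorical center of higher genera and 4D factorization homology},
arXiv:2107.05914.

\bibitem[JFR]{JFR} T. Johnson-Freyd and D. Reutter,
\emph{Minimal nondegenerate extensions},
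J. Amer. Math. Soc. \textbf{37} (2024), 81--150.

\bibitem[KM]{KM} C. Keller and L. M\"uller,
\emph{Finite symmetries of quantum character stacks}, arXiv:2107.12348.

\bibitem[Kin]{Kin} P. Kinnear,
\emph{Non-semisimple Crane-Yetter theory varying over the character stack},
arXiv:2404.19667.

\bibitem[KT]{KT} A. Kirillov, Jr. and Y. H. Tham,
\emph{Factorization homology and 4D TQFT},
Quantum Topol. \textbf{13} (2022), 1--54.

\bibitem[KTZ]{KTZ} L. Kong, Y. Tian, and S. Zhou,
\emph{The center of monoidal 2-categories in 3+1D Dijkgraaf-Witten theory},
Adv. Math. \textbf{360} (2020), 106928.

\bibitem[LKW]{LKW} T. Lan, L. Kong, and X.-G. Wen,
\emph{Classification of (3+1)D bosonic topological orders: the case when pointlike
excitations are all bosons}, Phys. Rev. X \textbf{8} (2018), 021074.

\bibitem[Mu]{Mu} M. M\"uger,
\emph{On the structure of modular categories},
Proc. London Math. Soc. (3) \textbf{87} (2003), 291--308.

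\bibitem[Ta]{Ta} Y. Tachikawa,
\emph{On gauging finite subgroups}, SciPost Phys. \textbf{8} (2020), 015.

\bibitem[Th1]{Th1} Y. H. Tham,
\emph{Reduced tensor product on the Drinfeld center}, arXiv:2004.09611.

\bibitem[Th2]{Th2} Y. H. Tham,
\emph{On the category of boundary values in the extended Crane-Yetter TQFT},
arXiv:2108.13467.

\bibitem[WC]{WC} Z. Wang and X. Chen,
\emph{Twisted gauge theories in three-dimensional Walker-Wang models},
Phys. Rev. B \textbf{95} (2017), 115142.

\bibitem[Was]{Was} T. A. Wasserman,
\emph{The symmetric tensor product on the Drinfeld centre of a symmetric fusion
category}, J. Pure Appl. Algebra \textbf{224} (2020), 106348.

\end{thebibliography}
\end{document}
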